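\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{namedtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb R_+}
\newcommand{\Sp}{\mathbb S}
\newcommand{\BB}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\os}{\overline{\sigma}^2}
\newcommand{\dd}{\,\mathrm d}

\title[A short proof of the CLT for superdiffusive reflected Brownian motion]{A short proof of the central limit theorem for superdiffusive reflected Brownian motion}
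\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mijatovi\'c, Sauzedde and Wade identified the joint limit law of the horizontal fluctuations and the cross-sectional position of an obliquely reflected diffusion in a generalised parabolic domain. We give a short proof of their theorem. One Gr\"onwall estimate in the unit ball shows both that the limiting equation is well posed and that the cross-sectional process follows it over rescaled time windows of fixed length. This yields a mixing property, from which the asymptotic variance, the cross-sectional limit and the asymptotic independence all follow. The argument needs less regularity of the coefficients than the original one and also gives a functional limit theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns a driftless diffusion that is pushed along an unbounded domain by oblique reflection. The domain is
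\[
\cD\coloneqq\{(x,y)\in\RP\times\R^d:|y|\le b(x)\},\qquad\text{where } b(x)\sim a_\infty x^\beta\text{ as }x\to\infty .
\]
The process $Z=(X,Y)$ lives in $\cD$ and solves the stochastic differential equation with reflection (SDER)
\begin{equation}
\label{eq:SDER}
Z_t=z_0+\int_0^t\sigma(Z_s)\dd W_s+\int_0^t\phi(Z_s)\dd L_s .
\end{equation}
Here $W$ is a Brownian motion in $\R^{1+d}$. The local time $L$ is continuous and non-decreasing, starts from $0$, and grows only when $Z\in\partial\cD$. For $|\beta|<1$, Menshikov, Mijatovi\'c and Wade~\cite{MMW} proved the strong law $X_t\sim c_1t^{1/(1+\beta)}$. The second-order behaviour was found by Mijatovi\'c, Sauzedde and Wade~\cite[Thm~2.1]{MSW}.

\begin{namedtheorem}[joint limit law]
Let $\beta\in(-\frac13,1)$. Under the assumptions of Subsection~\ref{sec:assumptions}, as $t\to\infty$,
\begin{equation}
\label{eq:main}
\biggl(\frac{X_t-c_1t^{\frac1{1+\beta}}}{\sqrt t},\ \frac{Y_t}{a_\infty c_1^\beta t^{\frac\beta{1+\beta}}}\biggr)\longrightarrow\mathcal N\otimes\mu\qquad\text{in distribution,}
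\end{equation}
where $\mathcal N$ is a centred Gaussian law and $\mu$ is the invariant law of a reflected Brownian motion in the unit ball.
\end{namedtheorem}

Our aim is a short proof of this result, whose full statement is Theorem~\ref{th:main}. We deduce it from one property of $U_t=Y_t/b(X_t)$: for each fixed $\theta\in(0,1)$, the conditional law of $U_t$ given the past up to time $\theta t$ approaches $\mu$.

\subsection*{Comparison with the original proof}
The proof in~\cite{MSW} embeds the rescaled domains in a domain of one more dimension, to which it applies the continuity theorem of Dupuis and Ishii~\cite{DI}. It then builds a maximal coupling with a stationary process on an extended probability space, transports it between nested time windows of growing length, and sums an ergodic theorem over blocks. Asymptotic independence needs a further argument. These steps occupy \cite[\S\S3.2--5 and A.1--A.3]{MSW}.

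None of them is used here. We work on the original probability space, with deterministic windows of fixed rescaled length, and we prove the required continuity estimate directly (Lemma~\ref{le:stability}). No result of~\cite{MSW} is assumed.

\subsection*{Literature and attribution}
We take the strong law of~\cite{MMW} as an input, as does~\cite{MSW}. We keep three ideas from those papers. The first is to cancel the reflection with a Lyapunov function and apply a martingale central limit theorem (CLT); our function~\eqref{eq:F} is a first-order expansion of theirs. The second is to compare $Y$ with a process in the ball on the time scale $b(X)^2$. The third is to prove ergodicity in the ball by minorising with a killed Brownian motion, as in~\cite[\S3.1]{MSW}.

Gr\"onwall arguments for a distance adapted to the reflection field go back to Lions and Sznitman~\cite{LS} and Dupuis and Ishii~\cite{DI}. To handle a field that is only Lipschitz we adapt a device of Barles~\cite{Barles} from the theory of viscosity solutions: smooth the field at a scale set by the normal separation of the two points, and absorb the error with the square of that separation. Kobylanski~\cite{Kob} applies such test functions to the Skorokhod problem. A functional limit theorem for a related one-dimensional equation with stable noise is proved in~\cite{MPS}, where the functional version of the CLT of~\cite{MSW} is mentioned as unresolved. Corollary~\ref{cor:functional} provides it.

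\section{Main results}
\label{sec:results}

\subsection{Assumptions}
\label{sec:assumptions}
Let $\BB^d$ be the closed unit ball of $\R^d$, $d\geq1$, and let $\Sp^{d-1}$ be its boundary. Coordinates in $\R^{1+d}$ are indexed by $0,\dots,d$, and $\pi_d(x,y)\coloneqq y$. Asymptotic statements as $x\to\infty$ are uniform over the cross-section. The first four assumptions are those of~\cite{MSW}.

\begin{description}
\item[(D$_1$)] The function $b$ is continuous on $\RP$, positive and $\cC^2$ on $(0,\infty)$, and $b(0)=0$. As $x\to0$, we have $\liminf b(x)b'(x)>0$, and $b''(x)/b'(x)^3$ has a limit in $(-\infty,0]$.
\item[(D$_2^+$)] For some $a_\infty>0$ and $\beta\in(-1,1)$, the $j$th derivative of $b(x)-a_\infty x^\beta$ is $o(x^{\frac{3\beta-1}2-j})$ as $x\to\infty$, for $j=0,1,2$.
\item[(C$^+$)] The matrix $\sigma$ is symmetric and positive definite, bounded, Lipschitz and uniformly elliptic. As $x\to\infty$, $\Sigma\coloneqq\sigma^2$ tends to a positive definite matrix $\Sigma^\infty$, and
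\[
\sum_{i=1}^d\Sigma_{i,i}(x,y)=\os+o(x^{\frac{\beta-1}2}),\qquad\text{where }\os\coloneqq\sum_{i=1}^d\Sigma^\infty_{i,i}.
\]
\item[(V$^+$)] The field $\phi:\partial\cD\to\R^{1+d}$ is bounded and $\cC^2$, with positive inward normal component. There are $s_0,c_0>0$ and $\gamma:\Sp^{d-1}\to\R^d$ such that, for $u\in\Sp^{d-1}$,
\[
\phi(x,b(x)u)=(s_0,\gamma(u))+o(x^{\frac{\beta-1}2})\qquad\text{and}\qquad\langle\gamma(u),u\rangle=-c_0 .
\]
\end{description}
The field $\gamma$ is called $\phi^{(d)}_\infty$ in~\cite{MSW}. That paper makes a fifth assumption, (S): for some $\epsilon>0$, the first derivatives of $\sigma$ and the gradient of $\phi$ along $\partial\cD$ are $o(x^{-\beta-\epsilon})$. We replace it with a weaker one.
\begin{description}
\item[(L)] The field $\gamma$ is Lipschitz.
\end{description}

\begin{remark}
\label{rem:S}
Assumption (S) implies (L). For $d=1$ there is nothing to prove. For $d\ge2$, the map $u\mapsto\phi(x,b(x)u)$ has Lipschitz constant $O\bigl(x^\beta\sup_u|\operatorname{grad}\phi(x,b(x)u)|\bigr)$, so its limit is Lipschitz as soon as $\operatorname{grad}\phi=O(x^{-\beta})$.

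The weakening matters. Under (S) as stated, these Lipschitz constants tend to $0$. For $d\ge2$ this makes $\gamma$ constant, which is incompatible with $\langle\gamma(u),u\rangle=-c_0$. Assumption (L) admits, for instance, $\gamma(u)=-c_0u$ in every dimension.
\end{remark}

Under the first four assumptions, \cite[Thms~A.1 and~2.2(ii)]{MMW} show that~\eqref{eq:SDER} has a unique strong solution for all time and that, almost surely as $t\to\infty$,
\begin{equation}
\label{eq:lln}
X_t\sim s_0L_t\sim\bar x_t\coloneqq c_1t^{\frac1{1+\beta}},\qquad\text{where } c_1\coloneqq\Bigl(\frac{(1+\beta)s_0\os}{2a_\infty c_0}\Bigr)^{\frac1{1+\beta}} .
\end{equation}
We write $r_t\coloneqq a_\infty\bar x_t^{\,\beta}$ for the typical radius at time $t$. Then $b(X_t)\sim r_t$ almost surely, and $r_t^2=o(t)$ because $\beta<1$.

\subsection{Limit theorems}
Put $\varsigma\coloneqq\pi_d(\Sigma^\infty)^{1/2}$. (Another choice of square root only changes $W$ below by an orthogonal map.) The limiting SDER in $\BB^d$ is
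\begin{equation}
\label{eq:limit}
\dd\cY_s=\varsigma\dd W_s+\gamma(\cY_s)\dd L^\cY_s .
\end{equation}

\begin{theorem}
\label{th:main}
Assume {\rm(D$_1$), (D$_2^+$), (C$^+$), (V$^+$)} and {\rm(L)}, with $\beta\in(-\frac13,1)$. Then SDER~\eqref{eq:limit} has a unique strong solution and a unique invariant probability measure $\mu$. The convergence~\eqref{eq:main} holds, and $\mathcal N$ has variance
\begin{equation}
\label{eq:variance}
\Upsilon\coloneqq\frac{1+\beta}{1+3\beta}\int_{\BB^d}q\dd\mu,\qquad
q(u)\coloneqq\Sigma^\infty_{0,0}+\frac{2s_0}{c_0}\sum_{j=1}^d\Sigma^\infty_{0,j}u_j+\frac{s_0^2}{c_0^2}\sum_{j,k=1}^d\Sigma^\infty_{j,k}u_ju_k .
\end{equation}
\end{theorem}

By Remark~\ref{rem:S}, this contains~\cite[Thm~2.1]{MSW}. The proof also gives the following.

\begin{corollary}
\label{cor:functional}
Under the same assumptions, let $w$ be a standard real Brownian motion. As $t\to\infty$,
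\[
\Bigl(\frac{X_{\theta t}-\bar x_{\theta t}}{\sqrt t}\Bigr)_{\theta>0}\longrightarrow\Bigl(\theta^{-\frac\beta{1+\beta}}\,w\bigl(\Upsilon\theta^{\frac{1+3\beta}{1+\beta}}\bigr)\Bigr)_{\theta>0}
\]
in distribution, for the topology of locally uniform convergence on $(0,\infty)$.
\end{corollary}

\subsection{Skeleton of the proof and structure of the paper}
There are three steps.

\smallskip\noindent\underline{\emph{Step 1}}.
Section~\ref{sec:limiting} shows that approximate solutions of~\eqref{eq:limit} driven by the same noise stay close, and that~\eqref{eq:limit} is well posed and uniformly ergodic.

\smallskip\noindent\underline{\emph{Step 2}}.
Section~\ref{sec:mixing} observes that $Y/b(X)$, run on the time scale $r_t^2$, is an approximate solution. It therefore forgets its past.

\smallskip\noindent\underline{\emph{Step 3}}.
Section~\ref{sec:clt} reduces $X_t-\bar x_t$ to a martingale. Step~2 identifies its quadratic variation and decouples it from $Y_t$.

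\smallskip
Besides~\eqref{eq:lln} and basic stochastic calculus, we use four classical facts.
\begin{enumerate}
\item[(F1)] With $\gamma$ replaced by a smooth field pointing strictly into the ball, \eqref{eq:limit} has a strong solution from every starting point~\cite[\S4]{LS}.
\item[(F2)] A non-degenerate Brownian motion killed on leaving a connected open set $G$ has a transition density that is continuous and positive on $(0,\infty)\times G\times G$~\cite[Ch.~2]{CZ}.
\item[(F3)] If a Markov kernel satisfies $P(u,\cdot)\ge\nu$ for all $u$ and some measure $\nu\neq0$, then it has a unique invariant law, and $P^n(u,\cdot)$ converges to it in total variation, uniformly in $u$ (Doeblin's theorem,~\cite[Ch.~16]{MT}).
\item[(F4)] Let $N^t$ be continuous local martingales started from $0$. If, as $t\to\infty$, $[N^t]_\theta\to c(\theta)$ in probability for all $\theta\ge0$, with $c$ deterministic and continuous, then $N^t$ converges in distribution to $w\circ c$, locally uniformly, where $w$ is a standard Brownian motion~\cite[Thm~7.1.4]{EK}.
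\end{enumerate}
The assumptions of Theorem~\ref{th:main} are in force from now on. The restriction $\beta>-\frac13$ is needed only in Section~\ref{sec:clt}.

\section{The limiting process in the unit ball}
\label{sec:limiting}

In this section $W$ is a Brownian motion for an arbitrary filtration satisfying the usual conditions. Our goal is the following.

\begin{proposition}
\label{prop:limit}
SDER~\eqref{eq:limit} has a pathwise unique strong solution, which is a strong Markov process. Its semigroup $(P_s)$ has a unique invariant law $\mu$, and $P_s(u,\cdot)\to\mu$ in total variation as $s\to\infty$, uniformly in $u\in\BB^d$.
\end{proposition}

\subsection{Stability}
Let $\tau$ be a bounded stopping time. Let $U$ and $\ell$ be continuous adapted processes on $[0,\tau]$, where $U$ takes values in $\BB^d$, and $\ell$ is non-decreasing, starts from $0$, and grows only when $|U|=1$. We call $(U,\ell)$ a \emph{$\delta$-solution} on $[0,\tau]$ if, on that interval,
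\[
\dd U=(\varsigma+e_1)\dd W+(\gamma(U)+e_2)\dd\ell+e_3\dd s
\]
for some progressively measurable $e_1,e_2,e_3$ of norm at most $\delta$. In this subsection all constants, including those implicit in $O(\cdot)$, depend only on $\varsigma$ and $\gamma$.

The function $h(u)\coloneqq(1-|u|^2)/(2c_0)$ is non-negative on $\BB^d$. On $\Sp^{d-1}$ it satisfies $h=0$ and $\langle\nabla h,\gamma\rangle=1$. For a $\delta$-solution, It\^o's formula therefore gives
\begin{equation}
\label{eq:h}
\dd h(U)=\bigl(\nabla h(U)^\top\varsigma+O(\delta)\bigr)\dd W+\bigl(1+O(\delta)\bigr)\dd\ell-\Bigl(\frac{\os}{2c_0}+O(\delta)\Bigr)\dd s .
\end{equation}
Fix $\delta_0\in(0,1)$ such that the coefficient of $\mathrm d\ell$ is at least $\frac12$ for $\delta\le\delta_0$. Taking expectations, we get
\begin{equation}
\label{eq:localtime}
\E\ell_\tau\le C(1+T)\qquad\text{if }\delta\le\delta_0\text{ and }\tau\le T .
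\end{equation}

\begin{lemma}
\label{le:stability}
Let $0<\delta\le\delta_0$, and let $\tau$ be bounded by a constant $T$. If $(U,\ell)$ and $(V,k)$ are $\delta$-solutions on $[0,\tau]$ with $|U_0-V_0|\le\delta$, then
\[
\E|U_\tau-V_\tau|^2\le\frac{C(1+T)}{\log(1/\delta)} .
\]
\end{lemma}

The obstacle to a Gr\"onwall argument for $U-V$ is the term $\gamma(V)(\mathrm d\ell-\mathrm dk)$. Since $\rho=h(U)-h(V)$ contains the term $\mathrm d\ell-\mathrm dk$, subtracting $J=\rho\gamma(V)$ removes it. This choice of $J$ suffices when $\gamma$ is $\cC^2$. For Lipschitz $\gamma$ we use a smoothed version.

\begin{proof}
Work on $[0,\tau]$ and put
\[
\Delta\coloneqq U-V,\qquad\rho\coloneqq h(U)-h(V),\qquad m\coloneqq(|\Delta|^2+\delta^2)^{1/2},\qquad A_s\coloneqq s+\ell_s+k_s .
\]
Then $\delta$, $|\Delta|$ and $|\rho|$ are all $O(m)$. Write $\doteq$ for equality up to terms $O(m)\dd W+O(m)\dd A$. By (L), \eqref{eq:h} and It\^o's formula,
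\begin{equation}
\label{eq:three}
\dd\Delta\doteq\gamma(V)(\mathrm d\ell-\mathrm dk),\qquad\dd\rho\doteq\mathrm d\ell-\mathrm dk,\qquad\dd m\doteq O(1)(\mathrm d\ell+\mathrm dk).
\end{equation}
The last relation holds because $m$, as a function of $\Delta$, has gradient $O(1)$ and Hessian $O(1/m)$.

\smallskip\noindent\emph{The corrector.}
Extend $\gamma$ to a bounded Lipschitz field on $\R^d$, and mollify it to get a smooth $\tilde\gamma$ with the same bounds and $|\tilde\gamma-\gamma|\le\delta$. Fix a smooth, compactly supported probability density $\eta$ on $\R^d$. For $v\in\R^d$ and $\lambda\in\R$, let $H(v,\lambda)\coloneqq\lambda\int\tilde\gamma(v+\lambda z)\eta(z)\dd z$. Integration by parts gives
\[
\partial_{v_i}H=-\int\tilde\gamma(v+\lambda z)\,\partial_i\eta(z)\dd z,\qquad
\partial_\lambda H=\int\tilde\gamma(v+\lambda z)\bigl(\eta(z)-\operatorname{div}(z\eta(z))\bigr)\dd z .
\]
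Hence the first and second derivatives of $H$ are bounded uniformly in $\delta$. Also $H=O(|\lambda|)$ and $\partial_\lambda H(v,0)=\tilde\gamma(v)$.

Set $J\coloneqq mH(V,\rho/m)$, so that $J=O(|\rho|)$. View $J$ as a function of the three variables $(V,\rho,m)$, and note that $\lambda=\rho/m$ is bounded. Its first derivatives are
\[
\partial_VJ=O(m),\qquad\partial_\rho J=\partial_\lambda H=\gamma(V)+O(\delta+|\lambda|),\qquad\partial_mJ=H-\lambda\partial_\lambda H=O(|\lambda|).
\]
A second derivative of $J$ is $O(m^{1-j})$, where $j\in\{0,1,2\}$ counts the differentiations in $\rho$ or $m$. The diffusion coefficients of $\rho$ and $m$ are $O(m)$, so every second-order term in It\^o's formula for $J$ is $O(m)\dd s$. With~\eqref{eq:three}, this gives
\begin{equation}
\label{eq:corrected}
\dd(\Delta-J)\doteq O(|\rho|/m)(\mathrm d\ell+\mathrm dk).
\end{equation}

\smallskip\noindent\emph{The Gr\"onwall argument.}
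We have $\rho\le0$ when $\ell$ grows and $\rho\ge0$ when $k$ grows. Moreover $\Delta-J=O(m)$. By~\eqref{eq:three} and~\eqref{eq:corrected}, there is therefore a constant $C_1\ge1$ such that, up to martingale increments,
\begin{align*}
\dd(\rho^2)&\le-2|\rho|(\mathrm d\ell+\mathrm dk)+Cm^2\dd A,\\
\dd|\Delta-J|^2&\le C_1|\rho|(\mathrm d\ell+\mathrm dk)+Cm^2\dd A .
\end{align*}
Let $\Psi\coloneqq|\Delta-J|^2+C_1\rho^2+\delta^2$. Since $J=O(|\rho|)$, the ratio $\Psi/m^2$ lies between two positive constants. Thus $\mathrm d\Psi\le C_2\Psi\dd A$ up to a martingale increment, and $e^{-C_2A}\Psi$ is a supermartingale. It follows that
\[
\E\bigl[e^{-C_2A_\tau}|\Delta_\tau|^2\bigr]\le C\,\E\Psi_0\le C\delta^2 .
\]
The event $\{C_2A_\tau\le\log(1/\delta)\}$ thus contributes at most $C\delta\le C/\log(1/\delta)$ to $\E|\Delta_\tau|^2$. By~\eqref{eq:localtime} and Markov's inequality, its complement has probability at most $C(1+T)/\log(1/\delta)$. As $|\Delta|\le2$, the lemma follows.
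\end{proof}

\subsection{Well-posedness and ergodicity}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
A solution of~\eqref{eq:limit} is a $\delta$-solution for every $\delta$. So Lemma~\ref{le:stability} gives pathwise uniqueness of $\cY$, and then~\eqref{eq:h} with $\delta=0$ determines $L^\cY$.

For existence, take smooth fields $\gamma_n\to\gamma$ uniformly, and let $(V^n,k^n)$ be the strong solutions from $u$ given by (F1). They are $\delta_n$-solutions with $\delta_n\to0$. Lemma~\ref{le:stability}, with $\tau=T\wedge\inf\{s:|V^n_s-V^{n'}_s|\ge\epsilon\}$, shows that $(V^n)$ is Cauchy for locally uniform convergence in probability. By~\eqref{eq:h} and~\eqref{eq:localtime}, so is $(k^n)$. Call the limit $(\cY,L^\cY)$. Since the $k^n$ are monotone, along an almost surely convergent subsequence we have $\int_0^s g(V^n)\dd k^n\to\int_0^s g(\cY)\dd L^\cY$ for all continuous $g$. Taking $g=\gamma$ gives~\eqref{eq:limit}, and taking $g=h$ shows that $L^\cY$ grows only on $\Sp^{d-1}$.

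The lemma also shows that the solution is continuous in $u$, for the same mode of convergence. As for equations without reflection, this continuity and pathwise uniqueness give solutions from random initial points and the strong Markov property.

We turn to ergodicity. Since $h(\cY)\dd L^\cY=0$, the process $h(\cY)^2$ has no local time term. Its drift is $c_0^{-2}|\varsigma^\top u|^2-c_0^{-1}\os h(u)$, evaluated at $u=\cY$. This function is positive on $\Sp^{d-1}$, because $\varsigma\varsigma^\top$ is positive definite. So for some $\epsilon\in(0,h(0))$ it is at least $\epsilon$ outside the inner ball $K\coloneqq\{h\ge\epsilon\}$. By optional stopping, the entrance time of $K$ has mean at most $T_0\coloneqq h(0)^2/\epsilon$. Hence, from any starting point, $\cY$ enters $K$ by time $2T_0$ with probability at least $\frac12$.

From then until it reaches $\Sp^{d-1}$, the process moves as the Brownian motion $\varsigma W$. By (F2), the density of this Brownian motion killed on $\Sp^{d-1}$ is at least some $c>0$ on $[1,2T_0+1]\times K\times K$. The strong Markov property gives
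\[
P_{2T_0+1}(u,\mathrm dv)\ge\tfrac c2\mathbf 1_K(v)\dd v\qquad\text{for all }u\in\BB^d .
\]
Let $\mu$ be the unique invariant law of $P_{2T_0+1}$ given by (F3). For every $s$, the law $\mu P_s$ is also invariant for this kernel, so $\mu P_s=\mu$. The total variation distance from $P_s(u,\cdot)$ to $\mu$ is then non-increasing in $s$, and (F3) gives the uniform convergence.
\end{proof}

\section{Mixing of the rescaled process}
\label{sec:mixing}

Let $(\cF_t)$ be the augmented filtration of the Brownian motion in~\eqref{eq:SDER}. Put $\Pi(x,y)\coloneqq y/b(x)$, with $\Pi(0,0)\coloneqq0$, and $U_t\coloneqq\Pi(Z_t)\in\BB^d$. We write $\mu(f)$ for $\int f\dd\mu$.

\begin{proposition}
\label{prop:mixing}
For every Lipschitz function $f:\BB^d\to\R$ and every $\theta\in(0,1)$,
\[
\lim_{t\to\infty}\E\bigl|\E[f(U_t)\mid\cF_{\theta t}]-\mu(f)\bigr|=0 .
\]
\end{proposition}

\begin{proof}
Fix $T>0$ and let $t'\coloneqq t-Tr_t^2$. Since $t'/t\to1$, we may assume that $t'\ge\theta t$. For $s\in[0,T]$ put
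\[
\hat Z_s\coloneqq Z_{t'+r_t^2s},\qquad\hat U_s\coloneqq\Pi(\hat Z_s),\qquad\hat W_s\coloneqq\frac{W_{t'+r_t^2s}-W_{t'}}{r_t},\qquad\hat\ell_s\coloneqq\frac{L_{t'+r_t^2s}-L_{t'}}{r_t}.
\]
Then $\hat W$ is a Brownian motion for the filtration $(\cF_{t'+r_t^2s})_s$. Let $\cY$ be the solution of~\eqref{eq:limit} driven by $\hat W$ and started from $U_{t'}$. We claim that
\begin{equation}
\label{eq:track}
\E|U_t-\cY_T|^2\longrightarrow0\qquad\text{as }t\to\infty .
\end{equation}

While the first coordinate $\hat X$ of $\hat Z$ is positive, $\hat\ell$ grows only when $|\hat U|=1$, and
\begin{equation}
\label{eq:Uhat}
\dd\hat U=r_t\,D\Pi\,\sigma\dd\hat W+r_t\,D\Pi\,\phi\dd\hat\ell+\frac{r_t^2}2\sum_{i,j=0}^d\Sigma_{i,j}\,\partial_i\partial_j\Pi\dd s,
\end{equation}
with coefficients evaluated at $\hat Z$. The map $\Pi$ is linear in $y$. By (D$_2^+$), $b'\to0$ and $bb''\to0$ as $x\to\infty$, so
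\[
b\,D\Pi=(-b'\Pi,\ I_d)\to\pi_d,\qquad b^2\partial_x^2\Pi=(2b'^2-bb'')\Pi\to0,\qquad b^2\partial_xD_y\Pi=-b'I_d\to0 .
\]
By (C$^+$) and (V$^+$), the three coefficients in~\eqref{eq:Uhat} therefore approach $\varsigma$, $\gamma(\Pi)$ and $0$, uniformly in $y$, as $x\to\infty$ and $r_t/b(x)\to1$. So for each $\delta\in(0,\delta_0]$ there is $\epsilon\in(0,1)$ such that, for all large $t$, the pair $(\hat U,\hat\ell)$ is a $\delta$-solution on $[0,\tau]$, where
\[
\tau\coloneqq T\wedge\inf\{s\ge0:|\hat X_s/\bar x_t-1|\ge\epsilon\}.
\]
Since $\hat U_T=U_t$, Lemma~\ref{le:stability} gives
\[
\E|U_t-\cY_T|^2\le\frac{C(1+T)}{\log(1/\delta)}+4\,\PP(\tau<T).
\]
The last probability tends to $0$, by~\eqref{eq:lln} and $t'/t\to1$. As $\delta$ is arbitrary, \eqref{eq:track} follows.

Now $\E[f(\cY_T)\mid\cF_{t'}]=P_Tf(U_{t'})$ and $\cF_{\theta t}\subseteq\cF_{t'}$. Hence, by~\eqref{eq:track},
\[
\limsup_{t\to\infty}\E\bigl|\E[f(U_t)\mid\cF_{\theta t}]-\mu(f)\bigr|\le\sup_{u\in\BB^d}|P_Tf(u)-\mu(f)| .
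\]
The right-hand side tends to $0$ as $T\to\infty$, by Proposition~\ref{prop:limit}.
\end{proof}

\section{Central limit theorem for the horizontal process}
\label{sec:clt}

Put $\kappa\coloneqq s_0/c_0$ and $p\coloneqq\frac{1+3\beta}{2(1+\beta)}$. Then $r_t\sqrt t$ is a constant multiple of $t^p$, and the condition $\beta>-\frac13$ says that $p>0$. Let $B$ be a $\cC^2$ function on $\R$ equal to $a_\infty x^{1+\beta}/(1+\beta)$ for $x\ge1$. Define
\begin{equation}
\label{eq:F}
F(x,y)\coloneqq B(x)+\frac\kappa2|y|^2,\qquad M_t\coloneqq\int_0^t\langle\nabla F(Z_s),\sigma(Z_s)\dd W_s\rangle,\qquad N^t_\theta\coloneqq\frac{M_{\theta t}}{r_t\sqrt t}.
\end{equation}

\subsection{The drift and local time parts}

\begin{lemma}
\label{le:linear}
Almost surely, $X_t-\bar x_t=(1+o(1))M_t/r_t+o(\sqrt t)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By It\^o's formula,
\[
F(Z_t)=F(z_0)+\frac{\kappa\os}2t+M_t+\int_0^tR(Z_s)\dd s+\int_0^t\Lambda(Z_s)\dd L_s,
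\]
where $R\coloneqq\frac12B''\Sigma_{0,0}+\frac\kappa2\bigl(\sum_{i=1}^d\Sigma_{i,i}-\os\bigr)$ and $\Lambda\coloneqq\langle\nabla F,\phi\rangle$ are locally bounded. By (C$^+$), $R=o(x^{\frac{\beta-1}2})$. By (V$^+$) and (D$_2^+$), for $u\in\Sp^{d-1}$,
\[
\Lambda(x,b(x)u)=s_0a_\infty x^\beta-\kappa c_0b(x)+o(x^{\frac{3\beta-1}2})=o(x^{\frac{3\beta-1}2}).
\]
The strong law~\eqref{eq:lln} turns these bounds into $R(Z_s)=o(s^{p-1})$ and, at boundary times, $\Lambda(Z_s)=o(L_s^{(3\beta-1)/2})$. Both exponents exceed $-1$. So the first integral is $o(t^p)$, and the second is $o(L_t^{(3\beta+1)/2})=o(t^p)$.

Next, $|Y_t|^2=O(r_t^2)=o(r_t\sqrt t)$. By the definition of $c_1$, $\kappa\os t/2=B(\bar x_t)$ for large $t$. Therefore
\[
B(X_t)-B(\bar x_t)=M_t+o(r_t\sqrt t).
\]
By the mean value theorem and~\eqref{eq:lln}, the left-hand side is $(1+o(1))\,r_t(X_t-\bar x_t)$.
\end{proof}

\subsection{The martingale part}

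\begin{lemma}
\label{le:martingale}
As $t\to\infty$, the process $(N^t_\theta)_{\theta\ge0}$ converges in distribution, locally uniformly, to $(w(\Upsilon\theta^{2p}))_{\theta\ge0}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:lln}, $\nabla F(Z_s)=r_s\bigl((1,\kappa U_s)+o(1)\bigr)$ almost surely. Hence $\mathrm d[M]_s=r_s^2(q(U_s)+o(1))\dd s$, with $q$ as in~\eqref{eq:variance}. Since $r_{vt}^2/r_t^2=v^{2p-1}$ and $p>0$, for each $\theta>0$ we get
\[
[N^t]_\theta=\int_0^\theta v^{2p-1}q(U_{vt})\dd v+o(1)\qquad\text{almost surely.}
\]
Let $\bar q\coloneqq q-\mu(q)$. For $0<v<v'$, conditioning on $\cF_{vt}$ and applying Proposition~\ref{prop:mixing} shows that $\E[\bar q(U_{vt})\bar q(U_{v't})]\to0$. By dominated convergence,
\[
\E\biggl[\Bigl(\int_0^\theta v^{2p-1}\bar q(U_{vt})\dd v\Bigr)^2\biggr]=\int_0^\theta\!\!\int_0^\theta(vv')^{2p-1}\,\E[\bar q(U_{vt})\bar q(U_{v't})]\dd v\dd v'\longrightarrow0 .
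\]
Thus $[N^t]_\theta\to\mu(q)\theta^{2p}/(2p)=\Upsilon\theta^{2p}$ in probability, and (F4) applies.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The statements about~\eqref{eq:limit} are in Proposition~\ref{prop:limit}. Let $\xi\in\R$, and let $f$ be Lipschitz with $|f|\le1$ and $\mu(f)=0$. For $\theta\in(0,1)$ the variable $N^t_\theta$ is $\cF_{\theta t}$-measurable, so
\[
\bigl|\E[e^{i\xi N^t_1}f(U_t)]\bigr|\le\E\bigl|e^{i\xi(N^t_1-N^t_\theta)}-1\bigr|+\E\bigl|\E[f(U_t)\mid\cF_{\theta t}]\bigr| .
\]
As $t\to\infty$, the second term tends to $0$ by Proposition~\ref{prop:mixing}. By Lemma~\ref{le:martingale}, the first has a limit of at most $|\xi|\sqrt{\Upsilon(1-\theta^{2p})}$. Letting $\theta\uparrow1$ shows that the left-hand side tends to $0$.

Lemma~\ref{le:martingale} also gives $\E e^{i\xi N^t_1}\to e^{-\Upsilon\xi^2/2}$. By linearity,
\[
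\E[e^{i\xi N^t_1}f(U_t)]\longrightarrow e^{-\Upsilon\xi^2/2}\mu(f)\qquad\text{for every Lipschitz }f .
\]
Taking $f$ trigonometric, we see that $(N^t_1,U_t)\to\mathcal N\otimes\mu$ in distribution. By Lemma~\ref{le:linear} and $b(X_t)\sim r_t$, the pair in~\eqref{eq:main} differs from $(N^t_1,U_t)$ by a term that tends to $0$ in probability. This proves~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:functional}]
By Lemma~\ref{le:linear} at time $\theta t$, almost surely,
\[
\frac{X_{\theta t}-\bar x_{\theta t}}{\sqrt t}=(1+o(1))\,\theta^{-\frac\beta{1+\beta}}N^t_\theta+o(1),
\]
uniformly for $\theta$ in compact subsets of $(0,\infty)$. Now apply Lemma~\ref{le:martingale}.
\end{proof}

\end{document}
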